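# A short proof that pseudo-Anosov flows without perfect fits give uniform convergence groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fenley proved that if a closed 3-manifold carries a pseudo-Anosov flow without perfect fits, other than a suspension Anosov flow, then its fundamental group acts as a uniform convergence group on the flow ideal boundary, and as a convergence group on the flow compactification of the universal cover. We give a short proof. The convergence property holds for any pseudo-Anosov flow whose ideal boundary is Hausdorff, because translates of compact sets shrink. Uniformity follows from a dimension count in homology.

## 1. Introduction

A group acting by homeomorphisms on a compact metrizable space $Z$ is a *convergence group* if every sequence of distinct elements has a subsequence $(g_n)$ for which there are $a,b\in Z$ with $g_n\to a$ uniformly on compact subsets of $Z\setminus\{b\}$. It is *uniform* if it also acts cocompactly on the space of distinct triples in $Z$.

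Let $\Phi$ be a pseudo-Anosov flow on a closed connected 3-manifold $M$, and let $G=\pi_1(M)$. Following Cannon and Thurston [CT07], Fenley attached to the universal cover $\widetilde M$ a *flow ideal boundary* $\mathcal R$, whose definition we recall in §2. The main theorem of [Fe12] is the following.

**Theorem 1 (Fenley).** *Suppose that $\Phi$ has no perfect fits and is not topologically conjugate (that is, orbit equivalent) to a suspension Anosov flow. Then $G$ acts on $\mathcal R$ as a uniform convergence group, and on $\widetilde M\cup\mathcal R$ as a convergence group.*

By Bowditch's theorem [Bow98], it follows that $G$ is hyperbolic with boundary $\mathcal R$. Fenley deduces that $\Phi$ is quasigeodesic.

### Previous proofs

The proof in [Fe12, §4] has three parts.

1. Convergence on $\mathcal R$ is proved by cases, according to whether the $g_n$ fix singular orbits, regular orbits, or no orbit. This uses axes in the leaf space, the shadowing lemma and chains of lozenges.
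2. A second case analysis shows that every point is a conical limit point. A theorem of Bowditch and Tukia [Bow98, Tu98] then gives uniformity.
3. A third case analysis extends convergence to $\widetilde M\cup\mathcal R$.

Fenley later extended the result to his larger class of bounded flows [Fe16]. Manning, Schleimer and Segerman [MSS26] recently proved a cusped analogue for veering triangulations. Both papers also prove convergence on the sphere first and then analyse conical limit points. Bonatti [Bon23], following Mather [Ma82], gave an elementary construction of the circle at infinity from which $\mathcal R$ is defined. I know of no earlier simplification of the proof of Theorem 1 itself.

### What is new

We replace the three parts by two more general statements with short proofs.

**Theorem 2.** *Let $\Phi$ be any pseudo-Anosov flow on $M$. If $\mathcal R$ is Hausdorff, then $G$ acts as a convergence group on $\widetilde M\cup\mathcal R$ and on $\mathcal R$.*

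**Theorem 3.** *If the fundamental group of a closed aspherical 3-manifold acts on $S^2$ as a convergence group, then the action is uniform.*

The proofs, in §3 and §4, use no periodic orbits, shadowing, classification of group elements, conical limit points or geometrization.

The hypotheses of Theorem 1 enter only through the next statement. It is part of Theorem B of [Fe12], which precedes the main theorem there. We prove it in §5, so that no lemma of [Fe12] is assumed.

**Proposition 4 (Fenley).** *Under the hypotheses of Theorem 1, $\mathcal R$ is homeomorphic to $S^2$.*

Since $\widetilde M\cong\mathbb R^3$ by (F1) below, Theorem 1 follows at once from Proposition 4 and Theorems 2 and 3. No orientability or transitivity is assumed.

Two ideas come from elsewhere. The shrinking of translates of compact sets is the nullity condition of Bestvina [Be96]. Detecting cocompactness by homological dimension is a classical device for quotients of homogeneous spaces [Ku81, Ko89].

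## 2. Setting

We use the topological definition of a pseudo-Anosov flow, as in [Fe12]. Singular orbits have at least three prongs. See [BM25] for background. We write $\Phi_t$ also for the lifted flow, and $d$ for a lifted Riemannian metric on $\widetilde M$. Theorem 2 needs two standard facts about the flow.

**(F1) The orbit space.** The orbit space $\mathcal O$ of the lifted flow is a plane [FM01, Proposition 4.2]. Choosing a section, we write
$$\widetilde M=\mathcal O\times\mathbb R,\qquad \Phi_t(p,s)=(p,s+t).$$
Each $g\in G$ acts by $g(p,s)=(gp,\,s+\tau_g(p))$, with $\tau_g$ continuous. The stable and unstable foliations project to transverse $G$-invariant foliations of $\mathcal O$ with isolated singularities. Each leaf is properly embedded, and is either a line or a union of $k\ge3$ half-lines from a singular point.

From now on, *leaf* means a leaf in $\mathcal O$. A *ray* is a properly embedded half-line in a leaf. A *rectangle* is an embedded copy of $[0,1]^2$ in $\mathcal O$ whose horizontals lie in stable leaves and whose verticals lie in unstable leaves. Singular points are allowed on its boundary, so every point of $\mathcal O$ has a neighbourhood that is a finite union of rectangles.

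A *box* is a set $Q\times J\subset\widetilde M$, where $Q$ is a rectangle and $J$ is a compact interval. Its *stable plaques* are the sets $\sigma\times J$ with $\sigma$ a horizontal of $Q$. Its *unstable plaques* are defined using verticals.

**(F2) Uniform contraction.** For each box and each $\varepsilon>0$ there is $t_0$ such that, if $x,y$ lie in one stable plaque of the box, then
$$d(\Phi_t x,\ \Phi_{\mathbb R}y)<\varepsilon\qquad\text{for all }t\ge t_0 .$$
The same holds for unstable plaques and $t\le -t_0$.

This is the uniform form of the statement that orbits in a leaf are asymptotic. For smooth flows it is immediate from the definition. For topological flows see [Fe02, pp. 486–487].

### The disc

The definition of $\mathcal R$ starts from the canonical compactification of $\mathcal O$ to a closed disc $\mathcal D=\mathcal O\cup\partial\mathcal O$, to which the action of $G$ extends. This disc was introduced in [Fe12]. Its existence and uniqueness are general facts about foliations of the plane and involve no dynamics [Bon23, Theorem 3]. We use only the following properties.

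- **(D1)** Every ray converges to a point of $\partial\mathcal O$, its *endpoint*. The endpoints of rays are dense in $\partial\mathcal O$.
- **(D2)** Up to passing to subrays, at most countably many rays have a given endpoint.

Closures of subsets of $\mathcal O$ are taken in $\mathcal D$.

### The flow compactification

Let $I=[-\infty,\infty]$ and $B=\mathcal D\times I$. This is a closed ball with interior $\widetilde M$. Let $\approx$ be the smallest equivalence relation on $B$ that collapses each of the following subsets of $\partial B$ to a point:

- $\overline\ell\times\{+\infty\}$, for each stable leaf $\ell$;
- $\overline\ell\times\{-\infty\}$, for each unstable leaf $\ell$;
- $\{z\}\times I$, for each $z\in\partial\mathcal O$.

Fenley's spaces are
$$\mathcal R=\partial B/{\approx},\qquad X=B/{\approx}\;=\widetilde M\cup\mathcal R,$$
with the quotient topologies. Let $\eta:B\to X$ be the quotient map, and put
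$$e^\pm:\mathcal D\to\mathcal R,\qquad e^\pm(p)=\eta(p,\pm\infty).$$
These maps are continuous. The map $e^+$ is constant on stable leaves, and $e^-$ is constant on unstable leaves.

Extend $g\in G$ to $\mathcal O\times I$ by the formula in (F1), and to $\partial\mathcal O\times I$ by $g(z,s)=(gz,s)$. The extension preserves $\approx$. It can be discontinuous only along $\partial\mathcal O\times I$, and only in the $I$-coordinate, which $\eta$ collapses there. So $\eta\circ g$ is continuous, and $G$ acts on $X$ by homeomorphisms.

## 3. The convergence property

Assume that $\mathcal R$ is Hausdorff. Then $\approx$ is a closed relation on $\partial B$, hence on $B$, so $X$ is compact and metrizable. All diameters refer to a fixed metric on $X$.

We write $A_n\to a$ if every neighbourhood of $a$ contains the set $A_n$ for all large $n$. A sequence of subsets of $\widetilde M$, or of $\mathcal O$, *escapes* if every compact subset of that space meets only finitely many terms.

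**Lemma 5.** *If $\gamma_n\subset\widetilde M$ is an escaping sequence of orbit segments, possibly unbounded, then $\operatorname{diam}\gamma_n\to0$.*

*Proof.* Otherwise, along a subsequence, there are points $(p_n,s_n),(p_n,t_n)\in\gamma_n$ converging in $B$ to points $(p,s),(p,t)$ with different images in $X$. Then $p\in\mathcal O$ and $s\ne t$. Choose a real number $u$ strictly between $s$ and $t$. For large $n$ the point $(p_n,u)$ lies in $\gamma_n$, and these points converge in $\widetilde M$. This contradicts escape. ∎

**Lemma 6.** *If the $g_n\in G$ are distinct and $K\subset\widetilde M$ is compact, then $\operatorname{diam}g_nK\to0$.*

*Proof.* The set $K$ lies in a connected union of finitely many boxes. Any two points of a box are joined by a stable plaque followed by an unstable plaque. By symmetry, it therefore suffices to show that $\operatorname{diam}g_nP_n\to0$ whenever the $P_n$ are stable plaques of one box. The sets $g_nP_n$ escape, since $G$ acts properly on $\widetilde M$.

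Suppose that the diameters do not tend to zero. Along a subsequence, there are points $(p_n,s_n),(q_n,t_n)\in g_nP_n$ converging to points $(p,s),(q,t)\in\partial B$ with different images in $X$.

Since $e^+(p_n)=e^+(q_n)$, we have $e^+(p)=e^+(q)$. On $\partial B\setminus(\mathcal O\times\{-\infty\})$, the map $\eta$ is $e^+$ applied to the first coordinate. So one of the two limits lies in $\mathcal O\times\{-\infty\}$. Say $p\in\mathcal O$ and $s=-\infty$.

Flow $(p_n,s_n)$ forward for time $-s_n\to+\infty$. It arrives at $(p_n,0)$, which converges to $(p,0)\in\widetilde M$. Each $g_n$ is a $d$-isometry commuting with the flow. So, by (F2), the distance from $(p_n,0)$ to any orbit through $g_nP_n$ tends to zero, uniformly over these orbits. Hence the projection of $g_nP_n$ to $\mathcal O$ converges to $p$.

In particular $q=p$. Since $(q,t)\in\partial B$ differs from $(p,s)$, we get $t=+\infty$. For large $n$, the connected set $g_nP_n$ then contains a point of $\mathcal O\times\{0\}$. These points converge to $(p,0)$, contradicting escape. ∎

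*Proof of Theorem 2.* Let $g_n\in G$ be distinct, and fix $o\in\widetilde M$. Pass to a subsequence so that
$$g_no\to a,\qquad g_n^{-1}o\to b .$$
Both limits lie in $\mathcal R$. By Lemma 6, applied to $K\cup\{o\}$,
$$g_nK\to a\quad\text{and}\quad g_n^{-1}K\to b\qquad\text{for every compact }K\subset\widetilde M. \tag{1}$$
If $W\subset B$ is closed and $b\notin\eta(W)$, then $g_n^{-1}K$ misses $\eta(W)$ for large $n$. Thus
$$g_n(W\cap\widetilde M)\ \text{escapes, for every closed }W\subset B\setminus\eta^{-1}(b). \tag{2}$$

We show that each $w\in B\setminus\eta^{-1}(b)$ has an open neighbourhood $N$ with
$$g_n(N\cap\widetilde M)\to a .$$
This suffices. Indeed, $N\cap\widetilde M$ is dense in $N$, so $g_n\eta(N)\to a$. Finitely many such sets $N$ cover the preimage of any compact subset of $X\setminus\{b\}$. Convergence on $\mathcal R$ then follows by restriction.

**Case 1: $w=(p,t)$ with $p\in\mathcal O$.** The vertical segment from $(p,0)$ to $w$ lies in $\widetilde M\cup\{w\}$, so it misses the closed set $\eta^{-1}(b)$. Thicken it to a compact neighbourhood $W=U\times J$ of $w$ that still misses $\eta^{-1}(b)$, where $U\subset\mathcal O$ and $J\subset I$ is an interval containing $0$.

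The set $g_n(W\cap\widetilde M)$ is a union of orbit segments. By (2) and Lemma 5, their diameters tend to zero uniformly. Each of them meets $g_n(U\times\{0\})$, which converges to $a$ by (1). Take $N$ to be the interior of $W$ in $B$.

**Case 2: $w=(z,t)$ with $z\in\partial\mathcal O$.** Identify $\mathcal D$ with the Euclidean unit disc. The segment $\{z\}\times I$ misses $\eta^{-1}(b)$. Let $V$ be the intersection of $\mathcal D$ with a closed round disc about $z$, of radius less than $1$ and so small that $V\times I$ misses $\eta^{-1}(b)$. Put $V_0=V\cap\mathcal O$.

By (2), the sets $g_nV_0\times\mathbb R$ escape in $\widetilde M$, so the sets $g_nV_0$ escape in $\mathcal O$. By Lemma 5, the orbits over $g_nV_0$ have diameters tending uniformly to zero. The closure in $X$ of the orbit over $q$ contains $e^+(q)$ and $e^-(q)$. So for $A\subset V_0$ the following four conditions are equivalent:
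$$g_n(A\times\mathbb R)\to a,\qquad g_n(A\times\{0\})\to a,\qquad e^+(g_nA)\to a,\qquad e^-(g_nA)\to a .$$
Call $A$ *good* if they hold. Compact subsets of $V_0$ are good, by (1). Every ray in $V_0$ is good, because its initial point is good and one of $e^\pm\circ g_n$ is constant on it.

By (D1), there are two rays in $V_0$ whose endpoints lie on opposite sides of $z$ in the arc $V\cap\partial\mathcal O$. Join their initial points by a compact arc in $V_0$, and let $c$ be the union of this arc and the two rays. Then $c$ is good, and $\overline c$ separates $z$ from $\mathcal D\setminus V$. Let $U\subset V$ be the component of $\mathcal D\setminus\overline c$ containing $z$. We claim that $U_0=U\cap\mathcal O$ is good.

Fix $0<\delta<1$. For large $n$, the set $g_nV_0$ lies in the annulus $\{|x|>1-\delta\}$. The frontier of $g_nU_0$ in $\mathcal O$ is contained in $g_nc$. So for $q\in g_nU_0$, the radial segment from the centre to $q$ meets $g_nc$. The intersection point and $q$ both lie in the annulus, so they are within $\delta$ of each other.

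Thus $g_nU_0$ lies in the $\delta$-neighbourhood of $g_nc$ for large $n$. Since $e^+$ is uniformly continuous and $e^+(g_nc)\to a$, we get $e^+(g_nU_0)\to a$. So $U_0$ is good, and we take $N=U\times I$. ∎

## 4. Uniformity

*Proof of Theorem 3.* Let $M$ be a closed aspherical 3-manifold, and let $G=\pi_1(M)$ act on $S^2$ as a convergence group. Let $T$ be the space of ordered triples of distinct points of $S^2$. Möbius transformations act simply transitively on triples, so $T$ is homeomorphic to $\mathrm{PSL}_2(\mathbb C)$. It is therefore a connected 6-manifold homotopy equivalent to $\mathbb{RP}^3$.

The action on $T$ is properly discontinuous. Otherwise there are distinct $g_n$ and triples $\theta_n\to\theta$ with $g_n\theta_n\to\theta'$ in $T$. Pass to a subsequence with $g_n\to a$ locally uniformly off $b$. At least two coordinates of $\theta$ differ from $b$, so two coordinates of $\theta'$ equal $a$, which is impossible.

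Since $M$ is aspherical and finite-dimensional, $G$ is torsion-free. So the action on $T$ is free, and $T/G$ is a connected 6-manifold without boundary.

Consider $E=(\widetilde M\times T)/G$ and its two bundle projections
$$M\longleftarrow E\longrightarrow T/G .$$
The right one has contractible fibre $\widetilde M$, so it induces an isomorphism on homology. The left one has fibre $T$. Its Serre spectral sequence has
$$E^2_{i,j}=H_i\bigl(M;H_j(T;\mathbb Z/2)\bigr),$$
which vanishes if $i>3$ or $j>3$. Hence no nonzero differential enters or leaves position $(3,3)$. The local system $H_3(T;\mathbb Z/2)=\mathbb Z/2$ is necessarily trivial. Therefore
$$H_6(T/G;\mathbb Z/2)\cong H_6(E;\mathbb Z/2)\cong H_3(M;\mathbb Z/2)\ne0 .$$
A connected noncompact 6-manifold has $H_6=0$ [Ha02, Proposition 3.29]. So $T/G$ is compact. ∎

## 5. The boundary is a sphere

It remains to prove Proposition 4. This section is planar topology, and its statements are known. Lemma 7 goes back to [Fe98], and Lemmas 8 and 9 have counterparts in [Fe12].

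Call a map from a subset of the coordinate plane to $\mathcal O$ *foliated* if it sends horizontals into leaves of one foliation and verticals into leaves of the other. A *perfect fit* is given by a proper foliated embedding of a closed square minus one corner. A *product region* is given by a proper foliated embedding of $[0,\infty)\times[0,1]$. We use two further standard facts.

**(F3)** A stable leaf and an unstable leaf meet at most once. If two stable leaves both meet two unstable leaves, the four intersection points are the corners of a rectangle [Fe99, §4].

**(F4)** If there is a product region, then $\Phi$ is topologically conjugate to a suspension Anosov flow [Fe99, Theorem 4.10].

Assume now the hypotheses of Theorem 1. Thus there are no perfect fits and no product regions. The lemmas below also hold with stable and unstable interchanged.

**Lemma 7.** *Let $r:[0,\infty)\to\mathcal O$ be a stable ray, and let $u_t$ be the unstable leaf through $r(t)$. Then $u_t$ leaves every compact subset of $\mathcal O$ as $t\to\infty$.*

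*Proof.* Suppose that leaves $u_{t_n}$, with $t_n\uparrow\infty$, accumulate at a point $y$. Leaves that accumulate at a singular point also accumulate along one of its prongs, so we may take $y$ regular. After passing to a subsequence, the stable leaf through $y$ meets the $u_{t_n}$ at points $y_n\to y$. It is not the leaf of $r$, because $r$ is proper. Passing to a subray, assume $t_0=0$.

By (F3), the points $r(0),r(t_n),y_n,y_0$ are the corners of a rectangle. Let $s_h$, for $h\in[0,1]$, be the stable leaves through the points of its side from $r(0)$ to $y_0$. These rectangles fit together to give a continuous foliated injection
$$f:[0,\infty)\times[0,1]\to\mathcal O,\qquad f(t,h)=u_t\cap s_h .$$
Each $f(\cdot,h)$ is an injective path in a leaf. So it is either proper or converges to a point $f(\infty,h)\in\mathcal O$. It is proper for $h=0$ and converges for $h=1$.

Convergence is an open condition on $h$. Indeed, suppose that $f(\cdot,h)$ converges to $w$. The two quadrants at $w$ adjacent to the incoming prong provide a rectangle with $w$ in the interior of an unstable side, and with the closure of a tail of $f(\cdot,h)$ as a horizontal. For $h'$ near $h$, a tail of $f(\cdot,h')$ runs along a nearby horizontal and converges to a point of that side. This also shows that the extension of $f$ to these points $(\infty,h')$ is continuous and foliated.

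Let $h_*<1$ be the largest $h$ for which $f(\cdot,h)$ is proper. We obtain a continuous foliated injection
$$f:\bigl([0,\infty]\times[h_*,1]\bigr)\setminus\{(\infty,h_*)\}\to\mathcal O .$$
Suppose that it is not proper. Then there are points $(v_n,h_n)\to(\infty,h_*)$ whose images stay in a compact set. Perturbing them and passing to a subsequence, we may assume that the $v_n$ are finite and that the images lie in one rectangle $Q$. Then $Q$ contains $u_{v_n}\cap s_{h_m}=f(v_n,h_m)$ for all $n,m$. Letting $m\to\infty$ gives $f(v_n,h_*)\in Q$ for all $n$, contrary to the choice of $h_*$.

So $f$ is proper and gives a perfect fit, a contradiction. ∎

**Lemma 8.** *Let $z$ be the endpoint of a stable ray $r$. Every ray ending at $z$ shares a subray with $r$. Moreover, $z$ has a neighbourhood basis in $\mathcal D$ consisting of closed half-discs cut off by nonsingular unstable leaves that cross $r$.*

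*Proof.* First, the two endpoints of a nonsingular leaf are distinct. Otherwise its closure is a Jordan curve meeting $\partial\mathcal O$ in one point. Uncountably many transverse rays enter the inside of this curve and cannot leave, by (F3). They all end at that point, contradicting (D2).

Define $u_t$ as in Lemma 7. Consider only those $t>0$ for which $u_t$ is nonsingular and does not end at $z$. By (D2), this excludes only countably many values. The arc $\overline{u_t}$ cuts $\mathcal D$ into two closed half-discs. Let $H_t$ be the one containing $r([t,\infty))$.

The $H_t$ are decreasing neighbourhoods of $z$. A compact connected subset of $\mathcal O$ containing $r(0)$ eventually misses $u_t$, by Lemma 7, and hence misses $H_t$. So $J=\bigcap_tH_t$ is a point or a closed arc in $\partial\mathcal O$.

Let $r'$ be a ray ending at $z$ or at an interior point of the arc $J$. Every $H_t$ is a neighbourhood of its endpoint, and its initial point lies outside $H_t$ for large $t$. So $r'$ meets $u_t$ for all large $t$, and is therefore stable.

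If $r$ and $r'$ lay in different leaves, the rectangles between them would fit together, as in Lemma 7, into a foliated embedding of $[0,\infty)\times[0,1]$. It would be proper by Lemma 7, and so would be a product region. Hence $r'$ lies in the leaf of $r$. By (F3) it meets $u_t$ at $r(t)$, so it shares a subray with $r$.

Since endpoints of rays are dense, it follows that $J=\{z\}$. By compactness, the $H_t$ form a neighbourhood basis at $z$. ∎

By Lemma 8, the closure of each leaf is a finite tree, and distinct leaves have no common endpoint, whether or not they belong to the same foliation. Also, stable endpoints accumulate at every unstable endpoint. So stable endpoints alone are dense in $\partial\mathcal O$.

For $p,q\in\mathcal D$, write $p\sim_s q$ if $p=q$ or if both lie in the closure of one stable leaf. Define $\sim_u$ similarly.

**Lemma 9.** *The relation $\sim_s$ is closed in $\mathcal D\times\mathcal D$.*

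*Proof.* It suffices to consider stable leaves $\ell_n$ and points $p_n,q_n\in\ell_n$ converging to distinct points $p,q\in\mathcal D$, and to show that $p\sim_s q$.

Suppose first that the $\ell_n$ escape. Then $p,q\in\partial\mathcal O$. Choose stable rays ending in the two components of $\partial\mathcal O\setminus\{p,q\}$, and join their initial points by a compact arc $\kappa\subset\mathcal O$. The closure of the union separates $p$ from $q$, so $\ell_n$ meets the union for large $n$. A stable leaf that meets a stable ray contains it. Hence $\ell_n$ meets $\kappa$, a contradiction.

So, along a subsequence, the $\ell_n$ contain points converging to a point $w$ of some stable leaf $\ell$. Let $V$ be an open neighbourhood of $\overline\ell$ in $\mathcal D$. By Lemma 8, we can cut off the ends of $\ell$ by disjoint half-discs $H_1,\dots,H_k\subset V$, bounded by nonsingular unstable leaves, that miss $w$ and any singular point of $\ell$.

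The remaining part of $\ell$ is relatively compact in $\mathcal O$. For large $n$, either $\ell_n=\ell$, or $\ell_n$ follows this part inside $V$ until, in each direction, it enters some $H_i$. By (F3) it cannot leave that $H_i$. Thus $\ell_n\subset V$, and $p,q\in\overline V$. Since $V$ was arbitrary, $p,q\in\overline\ell$. ∎

*Proof of Proposition 4.* Put
$$S^\pm=(\mathcal D\times\{\pm\infty\})\cup(\partial\mathcal O\times I).$$
These closed sets cover the sphere $\partial B$. Since distinct leaves have no common endpoint, the classes of $\approx$ in $\partial B$ are exactly:

- the sets $(\overline\ell\times I)\cap S^+$, for $\ell$ a stable leaf;
- the sets $(\overline\ell\times I)\cap S^-$, for $\ell$ an unstable leaf;
- the segments $\{z\}\times I$, for $z\in\partial\mathcal O$ not the endpoint of a ray.

Each class is a finite tree, so it is connected and does not separate $\partial B$. Two points $(p,s)$ and $(q,t)$ of $\partial B$ are equivalent exactly when both lie in $S^+$ and $p\sim_s q$, or both lie in $S^-$ and $p\sim_u q$. By Lemma 9 this relation is closed.

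Moore's theorem [Mo25] says that the quotient of $S^2$ by a closed equivalence relation with more than one class, all of whose classes are connected and nonseparating, is homeomorphic to $S^2$. Hence $\mathcal R\cong S^2$. ∎

This completes the proof of Theorem 1.
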